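\documentclass[amsmath,amssymb,11pt]{revtex4}
\allowdisplaybreaks
\begin{document}
\def\BR{{\rm BR}}
\def\lan{\langle}
\def\ran{\rangle}

\title{{\bf Potential-Independent Bounds on the Decays and the Baryonium Nature of X(1835)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tests of the baryonium picture of the X(1835) have relied on specific models of
binding and annihilation. We prove two kinds of inequalities which hold for whole
classes of energy-independent $N\bar N$ interactions, with annihilation of any
strength. First, for local attractive potentials, every branching ratio of a
baryonium equals the corresponding fraction in $N\bar N$ annihilation at rest
within an explicit factor. With Crystal Barrel data, the BES mass and width, and
an annihilation range of 1~fm, this gives
$\Gamma(X\to\eta'\pi^+\pi^-)=1.5-10$~MeV, so the observed rate does not exclude a
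baryonium. Second, for local or nonlocal interactions, two near-threshold poles
force a level of the interior region to lie below an energy which we give in
closed form, with the pion tail included. If the X(1870) or the X(1880) is a
second isoscalar pseudoscalar pole, this level lies at most 6 or 25~MeV above
threshold, whereas a 1~fm well which binds the X(1835) puts it near 190~MeV. The
two states then cannot both be pure baryonia.
\end{abstract}
\maketitle

\section{Introduction}

The X(1835) was found by BES in $J/\psi\to\gamma\eta'\pi^+\pi^-$, with mass
$1833.7$~MeV, width $67.7$~MeV and product branching fraction
$(2.2\pm0.4\pm0.4)\times10^{-4}$~\cite{BES05}. BESIII later saw a distortion of
the line shape at the $p\bar p$ threshold. It is described either by a Flatt\'e
amplitude or by a broad X(1835) together with a narrow X(1870)~\cite{BES16}. A
similar distortion in $3(\pi^+\pi^-)$ was fitted with two states, X(1840) and
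X(1880)~\cite{BES24}.

The baryonium interpretation has been tested in several models, with conflicting
outcomes. From nucleon loops and the compositeness condition, Ma~\cite{Ma}
obtained $\Gamma(X\to\eta'\pi^+\pi^-)=0.58-1.27$~MeV and an
$\eta\pi\pi/\eta'\pi\pi$ ratio of $10-11$, and rejected the interpretation.
Samart {\it et al.}~\cite{Samart} found a ratio near 2 in the $^3P_0$ model and no
conflict with the data. The line shapes have been described with particular
$N\bar N$ potentials~\cite{Dedonder,Dai,Niu}, in Ref.~\cite{Dai} with annihilation
data as input, and the mixing of a molecule with a compact state has been
proposed~\cite{KR}.

Two general tools are also known. The decays of a shallow molecule factorize at
zero range~\cite{BK}, and two poles near a threshold signal a compact
state~\cite{Morgan,BJ}. Factorization and the quantitative forms of pole
counting~\cite{Weinberg,Matuschek} neglect corrections in the binding momentum
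times the range. For the X(1835) this product is of order one, and the absorption
is strong.

In this work we replace both tools by inequalities which need no expansion in the
range or in the absorption. They are Eqs.~(\ref{main1}), (\ref{nonlocal}) and
(\ref{main2}), and to our knowledge they are new. They show that the
$\eta'\pi^+\pi^-$ rate does not rule out a baryonium, while a second pole would
rule out a pure baryonium description.

Section~\ref{frame} states the assumptions. Section~\ref{decays} bounds the decay
widths, Section~\ref{two} treats the second pole, and Section~\ref{concl} contains
the conclusions. Two auxiliary estimates are proved in the appendices.

\section{Theoretical framework}
\label{frame}

\subsection{Hamiltonian of the $N\bar N$ system}

We work in the isospin limit, without the Coulomb force, in the isoscalar $^1S_0$
channel. Energies are measured from $2m=1877.8$~MeV, and
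$1/m=41.47$~MeV\,fm$^2$. A state consists of a radial function $u(r)$ with
$u(0)=0$ and, possibly, amplitudes for finitely many bare states. The region $r<R$
together with the bare states is called the interior. The Hamiltonian is
\begin{equation}
H=h-iW,\qquad h=-\frac1m\frac{d^2}{dr^2}+V,\qquad W=\sum_fW_f,\qquad W_f\ge0,
\end{equation}
where $W_f$ describes annihilation into the final state $f$. We assume the
following.

(i) $V$ and $W$ are bounded, independent of energy, and real symmetric, as time
reversal requires.

(ii) $W$ acts only in the interior. There $V$ and $W$ may have any strength and
shape and may be nonlocal.

(iii) For $r>R$, $V$ is a local attractive tail $v(r)$ with $|v|$ nonincreasing
and
\begin{equation}
\beta=m\int_R^\infty(r-R)|v(r)|\,dr<1 .
\end{equation}
One-pion exchange in this channel is $v=-3f^2e^{-m_\pi r}/r$ with $f^2=0.075$. It
gives $\beta=0.36$ at $R=1$~fm. The form of the tail matters only in
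Section~\ref{two}.

The X(1835) is a normalizable solution of $Hu_X=E_Xu_X$ with
$E_X=-B-i\Gamma/2$ and $B>0$. The real and imaginary parts of
$\lan u_X|H|u_X\ran$ give
\begin{equation}
\lan u_X|h|u_X\ran=-B\|u_X\|^2,\qquad
\lan u_X|W|u_X\ran=\frac\Gamma2\|u_X\|^2 .
\label{expect}
\end{equation}
Annihilation at rest is governed by the regular solution of $Hu_0=0$. The
branching ratios of the bound state and of the pair at rest are
\begin{equation}
\BR_f=\frac{\lan u_X|W_f|u_X\ran}{\lan u_X|W|u_X\ran},\qquad
\BR^0_f=\frac{\lan u_0|W_f|u_0\ran}{\lan u_0|W|u_0\ran}.
\label{BRdef}
\end{equation}

\subsection{Baryonium condition}

For $t\ge0$ we define
\begin{equation}
\Delta_t=\min_\chi\frac{\lan\chi|h+tW|\chi\ran}{\|\chi\|^2},\qquad
\Delta\equiv\Delta_0,
\label{gap}
\end{equation}
where $\chi$ runs over interior states with $\chi(R)=0$. Thus $\Delta$ is the
lowest level of $h$ confined to the interior, which is the lowest $P$-matrix pole
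of Jaffe and Low~\cite{JL}. The quantities $\Delta_t$ with $t>0$ discount levels
which are strongly absorbed.

A bare state of energy $\epsilon$ is an allowed $\chi$, so it forces
$\Delta\le\epsilon$. For a well of range $R$ with one shallow level, on the other
hand, $\Delta$ is of order $1/(mR^2)$. As an example, take the complex square well
with the pole of Ref.~\cite{BES05}. Its interior momentum obeys
$K\cot KR=-\sqrt{-mE_X}$, and $\Delta=\pi^2/(mR^2)+V$. For $R=1$~fm one finds
$KR\simeq2.07+0.12i$, $V\simeq-220$~MeV and $\Delta\simeq190$~MeV. For $R=0.5$~fm
one finds $KR\simeq1.86+0.08i$ and $\Delta\simeq1.0$~GeV.

We call a state a pure baryonium if the interior has no level near or below
threshold. This is our finite-range substitute for the compositeness condition
$Z=0$. The inequalities below hold for general $R$ and $\Delta$. For numbers we use
two classes which contain the wells above:
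\begin{equation}
{\rm A}:\ R=0.5~{\rm fm},\ \Delta\ge800~{\rm MeV};\qquad
{\rm B}:\ R=1~{\rm fm},\ \Delta\ge150~{\rm MeV}.
\label{classes}
\end{equation}

\section{Strong and electromagnetic decays}
\label{decays}

\subsection{Bounds on the branching ratios}

{\it Let there be no bare states, let $V\le0$ and all $W_f$ be local, and let
$\Delta>0$. Then, for all final states $f$ and $g$,}
\begin{equation}
\frac1\Lambda\le\frac{\BR_f}{\BR^0_f}\le\Lambda,\qquad
\frac1\Lambda\le\frac{\BR_f/\BR_g}{\BR^0_f/\BR^0_g}\le\Lambda,
\label{main1}
\end{equation}
{\it where}
\begin{equation}
\Lambda=\left[\Big(1+\frac B\Delta\Big)\frac{S(2\Delta+B)}{S(2\Delta)}
\right]^{2|E_X|/B},\qquad
S(\epsilon)=\frac{\sinh(R\sqrt{m\epsilon})}{R\sqrt{m\epsilon}} .
\label{Lambda}
\end{equation}

The proof has three steps. In the first we eliminate $W$. For real
$\epsilon<\Delta$ let $\phi_\epsilon$ solve
$h\phi_\epsilon=\epsilon\phi_\epsilon$ with $\phi_\epsilon(0)=0$ and
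$\phi'_\epsilon(0)=1$. Let $u$ be a regular solution of $Hu=Eu$ with
${\rm Re}\,E=\epsilon$. Neither function vanishes in $0<r\le R$. Otherwise, cut off
at its zero, it would be a trial state in Eq.~(\ref{gap}) with mean value
$\epsilon<\Delta$. Writing $u=Ae^{i\sigma}$ and taking the real part of $u''/u$ we
get
\begin{equation}
A''=[m(V-\epsilon)+\sigma'^2]A,\qquad
(A'\phi_\epsilon-A\phi_\epsilon')'=\sigma'^2A\phi_\epsilon\ge0 ,
\end{equation}
which is a form of Kato's inequality~\cite{Kato}. The Wronskian vanishes at $r=0$,
so $A/\phi_\epsilon$ is nondecreasing. Hence, for every $W$,
\begin{equation}
\left|\frac{u(s)}{u(r)}\right|\le\frac{\phi_\epsilon(s)}{\phi_\epsilon(r)},
\qquad 0<s\le r\le R .
\label{dom}
\end{equation}

In the second step we compare $u_X$ with $u_0$. From
$(u_X'u_0-u_Xu_0')'=-mE_Xu_Xu_0$ it follows that
\begin{equation}
\frac{d}{dr}\ln\frac{u_X}{u_0}
=-mE_X\int_0^r\frac{u_X(s)u_0(s)}{u_X(r)u_0(r)}\,ds .
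\end{equation}
The same identity holds for $\phi_{-B}$ and $\phi_0$, with $B$ in place of $-E_X$.
Applying Eq.~(\ref{dom}) to both factors of the integrand gives
\begin{equation}
\left|\frac{d}{dr}\ln\frac{u_X}{u_0}\right|
\le\frac{|E_X|}{B}\,\frac{d}{dr}\ln\frac{\phi_{-B}}{\phi_0}.
\end{equation}
Since $\phi_{-B}/\phi_0\to1$ at the origin, the function $\rho=|u_X/u_0|^2$
satisfies, on $0<r\le R$,
\begin{equation}
\frac{\sup\rho}{\inf\rho}\le
\left[\frac{\phi_{-B}(R)}{\phi_0(R)}\right]^{2|E_X|/B}.
\label{osc}
\end{equation}
By Eq.~(\ref{BRdef}), each quotient in Eq.~(\ref{main1}) is a ratio of two
averages of $\rho$, taken with the nonnegative weights $W_f|u_0|^2$, $W_g|u_0|^2$
or $W|u_0|^2$. Each quotient and its inverse are therefore bounded by
Eq.~(\ref{osc}).

In the third step we eliminate $V$. As a function of $\epsilon$,
$\phi_\epsilon(R)$ is entire of order $1/2$, and its zeros are the interior levels
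$\Delta=\epsilon_1<\epsilon_2<\dots$. Hadamard's factorization gives
\begin{equation}
\frac{\phi_{-B}(R)}{\phi_0(R)}=\prod_{n\ge1}\Big(1+\frac B{\epsilon_n}\Big).
\end{equation}
Appendix~\ref{levels} shows that $\epsilon_{n+1}\ge2\Delta+n^2\pi^2/(mR^2)$ for
$n\ge1$. Together with $S(\epsilon)=\prod_{n\ge1}[1+mR^2\epsilon/(n\pi)^2]$ this
proves Eq.~(\ref{main1}). The product also shows that $\Lambda$ decreases with
$\Delta$, so a lower bound on $\Delta$ is sufficient.

A weaker bound needs neither locality nor the sign of $V$. For any set $F$ of final
states write $\BR_F=\sin^2\theta$ and $\BR_F^0=\sin^2\theta_0$, with both angles
in $[0,\pi/2]$. {\it If (i) and (ii) hold and $\Delta_t>0$, then}
\begin{equation}
\sin^2(\theta-\theta_0)\le
\big(t+\sqrt{1+t^2}\big)\frac{|E_X|^2}{\Gamma\,\Delta_t}.
\label{nonlocal}
\end{equation}
To prove it, take $\|u_X\|=1$. Since $\Delta_t>0$ we have $u_0(R)\ne0$, and we can
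scale $u_0$ so that $\chi=u_X-u_0$, restricted to the interior, vanishes at $R$.
Write $\lan\chi|H|\chi\ran=E_X\lan\chi|u_X\ran=\alpha-i\omega$. Then
\begin{equation}
\alpha^2+\omega^2\le|E_X|^2\|\chi\|^2\le\frac{|E_X|^2}{\Delta_t}(\alpha+t\omega).
\end{equation}
This is a disc in the $(\alpha,\omega)$ plane, on which
$\omega\le(t+\sqrt{1+t^2})|E_X|^2/(2\Delta_t)$. Now put $W_F=\sum_{f\in F}W_f$ and
map a state $u$ to the plane vector $(\|(W-W_F)^{1/2}u\|,\|W_F^{1/2}u\|)$. By the
triangle inequality, the squared distance between the images of $u_X$ and $u_0$ is
at most $\lan\chi|W|\chi\ran=\omega$. The images have polar angles $\theta$ and
$\theta_0$, and the first has squared length $\Gamma/2$. Hence
$(\Gamma/2)\sin^2(\theta-\theta_0)\le\omega$, which gives Eq.~(\ref{nonlocal}).

\subsection{Strong decays of X(1835)}

The Crystal Barrel frequencies for $p\bar p$ annihilation at rest in liquid
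hydrogen are~\cite{Amsler}
\begin{equation}
\pi^0\pi^0\eta':\ (3.2\pm0.5)\times10^{-3},\quad
\pi^0\pi^0\eta:\ (6.7\pm1.2)\times10^{-3},\quad
\omega\omega:\ (3.32\pm0.34)\times10^{-2}.
\end{equation}
These final states have $C=G=+1$, so the only $S$ wave which feeds them is the
isoscalar $^1S_0$. To extract $\BR_f^0$ we make two customary approximations. We
neglect the $P$-wave contribution to these channels, $P$ waves being $(13\pm4)\%$
of all annihilations~\cite{Amsler}. We also give the isoscalar $^1S_0$ its
statistical share $w=0.87/8$. With the isospin relation
$\BR(\eta^{(\prime)}\pi^+\pi^-)=2\,\BR(\eta^{(\prime)}\pi^0\pi^0)$ we get
\begin{equation}
\BR^0_{\eta'\pi^+\pi^-}=(5.9\pm0.9)\%,\qquad
\BR^0_{\eta\pi^+\pi^-}=(12.3\pm2.2)\%,\qquad
\BR^0_{\omega\omega}=(31\pm3)\% .
\label{BR0}
\end{equation}
The widths allowed by Eq.~(\ref{main1}) are listed in Table~\ref{tab1}. The total
width is not settled, so we use three published sets of parameters. For the
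broadest state in class B only the lower limits are informative.

\begin{table}[htbp]
\begin{tabular}{|c|c|c|c|c|}
\hline
$(M,\Gamma)$ & class & $\Lambda$ & $\Gamma_{X\to\eta'\pi^+\pi^-}$ &
$\Gamma_{X\to\eta\pi^+\pi^-}$\\
\hline
$(1833.7,\,67.7)$~\cite{BES05} & A & 1.23 & $3.2-4.9$ & $6.8-10$\\
 & B & 2.62 & $1.5-10$ & $3.2-22$\\
\hline
$(1832.5,\,80.7)$~\cite{BES24} & A & 1.26 & $3.8-6.0$ & $7.9-12.5$\\
 & B & 2.85 & $1.7-14$ & $3.5-28$\\
\hline
$(1825.3,\,245.2)$~\cite{BES16} & A & 1.65 & $8.8-24$ & $18-50$\\
 & B & 9.7 & $1.5-140$ & $>3.1$\\
\hline
\end{tabular}
\caption{\label{tab1}Allowed partial widths for the central values of
Eq.~(\ref{BR0}). Masses and widths are in MeV. The $\pi^0\pi^0$ modes are half as
large.}
\end{table}

The share $w$ cancels in ratios. Within a factor $\Lambda$,
\begin{equation}
\frac{\Gamma(\eta\pi^+\pi^-)}{\Gamma(\eta'\pi^+\pi^-)}=2.1\pm0.5,\qquad
\frac{\Gamma(\omega\omega)}{\Gamma(\eta'\pi^+\pi^-)}=5.2\pm1.0 .
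\label{ratios}
\end{equation}
The quark-model values of Ref.~\cite{Samart}, about 2 and 6, obey these bounds.

Ref.~\cite{Ma} used the first set of parameters in Table~\ref{tab1}. Its
$\eta\pi\pi/\eta'\pi\pi$ ratio of $10-11$ exceeds the class B upper limit of
$5.5\pm1.3$. Its $\eta'\pi^+\pi^-$ width is well below the class A window and
marginally below the class B window. The exclusion in Ref.~\cite{Ma} assumed
$\BR(J/\psi\to\gamma X)\le2\times10^{-3}$. With the same assumption, our windows
allow a product branching fraction up to $1.4\times10^{-4}$ in class A and
$3.1\times10^{-4}$ in class B. The measured value is $(2.2\pm0.6)\times10^{-4}$, so
the exclusion no longer follows once the annihilation strength is taken from data.
We note that older measurements gave $\eta'\pi\pi$ frequencies two to three times
smaller than Crystal Barrel~\cite{Amsler}. Our $\eta'$ widths scale with this
input.

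\subsection{Radiative decay of X(1835)}

Eq.~(\ref{main1}) also covers $X\to2\gamma$ if the photons are emitted locally
inside $R$. Here both isospins contribute coherently to annihilation at rest, so we
obtain only an estimate. Suppose that only the proton radiates, as in
Ref.~\cite{Ma}, and that the two isospin components of protonium have equal
interior wave functions. The measured limit of $6.3\times10^{-7}$~\cite{Amsler}
then gives $\BR^0_{\gamma\gamma}<6.3\times10^{-7}/(4w)$. For $\Gamma=67.7$~MeV this
means $\Gamma_{\gamma\gamma}\lesssim0.1\Lambda$~keV, to be compared with
$0.47-1.5$~keV in Ref.~\cite{Ma}.

\section{A second pole near threshold}
\label{two}

\subsection{Bound on the interior level}

In this section only (i)--(iii) are assumed. Let $H$ have two normalizable
eigenstates $u_1,u_2$ with different energies
\begin{equation}
E_j=-B_j-\frac i2\Gamma_j=-\frac{\kappa_j^2}m,\qquad
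a_j={\rm Re}\,\kappa_j>0,\qquad\Gamma_j>0,\qquad B_1+B_2\ge0 .
\end{equation}
One of them may lie above threshold. Let $\lambda_t$ be the larger root of
\begin{equation}
\Big(\lambda+B_1-\frac t2\Gamma_1\Big)\Big(\lambda+B_2-\frac t2\Gamma_2\Big)
=\frac{1+t^2}4\,\Gamma_1\Gamma_2 .
\label{root}
\end{equation}
With $x_+=\max(x,0)$ we further define
\begin{gather}
\bar\lambda=\frac{a_1|E_2|+a_2|E_1|}{a_1+a_2},\qquad
\zeta=\frac{|\kappa_1-\kappa_2^*|^2}{8a_1a_2},\qquad
Q=\frac1{(1-\beta)^2},\nonumber\\
c=\Big(\frac{\Gamma_1\Gamma_2}4-B_1B_2\Big)_+,\qquad d=|E_1-E_2^*|,\qquad
N=1-\frac{4\zeta(Q-1)c}{d^2}.
\end{gather}
{\it If $N>0$, then for every $t\ge0$}
\begin{equation}
\Delta_t\le\lambda_t+\frac\zeta N\,(Q\lambda_t-\bar\lambda)_+ .
\label{main2}
\end{equation}
The right side depends only on the two poles and on $\beta$. When
$Q\lambda_0\le\bar\lambda$ the bound takes a simple form in terms of the masses
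$M_j=2m-B_j$,
\begin{equation}
2m+\Delta\le\frac12\left[M_1+M_2+\sqrt{(M_1-M_2)^2+\Gamma_1\Gamma_2}\right].
\end{equation}

For the proof we build a trial state from $u_1$ and the complex conjugate of $u_2$.
If $u_j(R)=0$, then $u_j$ vanishes outside, because the exterior Dirichlet problem
is self-adjoint and $E_j$ is not real. In that case $u_j$ is itself a trial state
and $\Delta_t\le-B_j+t\Gamma_j/2\le\lambda_t$. We may therefore set $u_j(R)=1$ and
define
\begin{equation}
\delta=u_1-u_2^*,\qquad\delta(R)=0,\qquad n_j=\|u_j\|^2 .
\end{equation}
Since $H$ equals its transpose and $E_1\ne E_2$, we have $\lan u_2^*|u_1\ran=0$.
From $h+tW=H+(t+i)W$, the Schwarz inequality for $W$ and Eq.~(\ref{expect}) we get
\begin{equation}
|\lan u_2^*|h+tW|u_1\ran|=\sqrt{1+t^2}\,|\lan u_2^*|W|u_1\ran|
\le\frac12\sqrt{(1+t^2)\Gamma_1\Gamma_2n_1n_2}.
\label{schwarz}
\end{equation}
This use of the Schwarz inequality is modeled on the unitarity bound for neutral
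kaons~\cite{LW}. Put $p_j=\lambda_t+B_j-t\Gamma_j/2$, which is nonnegative.
Eqs.~(\ref{expect}), (\ref{root}) and (\ref{schwarz}) give
\begin{equation}
\lan\delta|h+tW-\lambda_t|\delta\ran
\le-p_1n_1-p_2n_2+2\sqrt{p_1p_2n_1n_2}\le0 .
\label{neg}
\end{equation}
Because $\delta(R)=0$, the left side is the sum of an interior and an exterior
part, and Eq.~(\ref{gap}) applies to the first. Hence
\begin{equation}
(\Delta_t-\lambda_t)\|\delta\|^2_{\rm in}
\le\lan\delta|\lambda_t-h|\delta\ran_{\rm ext}.
\label{split}
\end{equation}
Orthogonality also keeps the interior norm from being small. With
$I=\int_R^\infty u_1u_2\,dr=-\lan u_2^*|u_1\ran_{\rm in}$ we have
\begin{equation}
\|\delta\|^2_{\rm in}=\|u_1+u_2^*\|^2_{\rm in}+4\,{\rm Re}\,I\ge4\,{\rm Re}\,I .
\label{inner}
\end{equation}

Only exterior integrals remain. For $v=0$ we have $u_j=e^{-\kappa_j(r-R)}$, and
direct integration gives
\begin{equation}
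I_0=\frac1{\kappa_1+\kappa_2},\qquad
D\equiv\|\delta\|^2_{\rm ext}=\frac1{2a_1}+\frac1{2a_2}-2\,{\rm Re}\,I_0
=4\zeta\,{\rm Re}\,I_0,\qquad
\lan\delta|h|\delta\ran_{\rm ext}=\bar\lambda D .
\label{free}
\end{equation}
For a general tail, Appendix~\ref{tail} shows that, with the same $D$,
\begin{equation}
\lan\delta|\lambda_t-h|\delta\ran_{\rm ext}\le D(Q\lambda_t-\bar\lambda)_+,\qquad
4\,{\rm Re}\,I\ge\frac{DN}\zeta .
\label{ext}
\end{equation}
Inserting Eqs.~(\ref{inner}) and (\ref{ext}) into Eq.~(\ref{split}) proves
Eq.~(\ref{main2}).

For $v=0$ the second pole may also be a virtual state or a resonance, with
$-a_1<a_2<0$. Assign to each exterior integral $\int_0^\infty e^{-px}dx$ the value
$1/p$. This rule respects integration by parts, so orthogonality and
Eq.~(\ref{expect}) remain true, and the latter shows that $n_2\ge0$. The estimates
in Eqs.~(\ref{schwarz})--(\ref{inner}) use only this sign and the positivity of
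interior integrals, and Eq.~(\ref{free}) is algebraic. Now ${\rm Re}\,I_0>0$ and
$D<0$, so Eq.~(\ref{split}) gives
\begin{equation}
\Delta_t\le\lambda_t\qquad{\rm whenever}\qquad\bar\lambda\le\lambda_t .
\label{virtual}
\end{equation}

\subsection{Application to X(1870) and X(1880)}

The final states $\eta'\pi^+\pi^-$ and $3(\pi^+\pi^-)$ in radiative $J/\psi$ decay
have $C=G=+1$, so they couple to isoscalar $N\bar N$. Suppose that the two
Breit-Wigner terms of Ref.~\cite{BES16}, or those of Ref.~\cite{BES24}, represent
two $0^{-+}$ poles. Eq.~(\ref{main2}) then gives the limits in Table~\ref{tab2}.
The experimental errors move $\lambda_0$ by less than 10~MeV. The value $\beta=0.4$
covers one-pion exchange outside 1~fm. For $\beta=0.5$ the limits on $\Delta$
become 6 and 65~MeV.

\begin{table}[htbp]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$(M_1,\Gamma_1)$ & $(M_2,\Gamma_2)$ & $\lambda_0$ & $\lambda_1$ & $\bar\lambda$ &
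$\zeta$ & $\Delta\le$ & $\Delta_1\le$\\
\hline
$(1825.3,\,245.2)$ & $(1870.2,\,13.0)$ & 6.0 & 88.0 & 39.0 & 0.438 & 6 (6) &
184 (109)\\
$(1832.5,\,80.7)$ & $(1882.1,\,30.7)$ & 14.6 & 44.6 & 27.1 & 0.421 & 25 (15) &
117 (52)\\
\hline
\end{tabular}
\caption{\label{tab2}Upper limits on the interior level for $\beta\le0.4$, with
those for $\beta=0$ in parentheses. All entries except $\zeta$ are in MeV.}
\end{table}

If the narrow pole is instead on the unphysical sheet, then $\bar\lambda=-45$~MeV
and $-6$~MeV for the two pairs. Without a tail, Eq.~(\ref{virtual}) again gives
$\Delta\le6$~MeV and $\Delta\le15$~MeV.

The limits on $\Delta$ are far below the values in Eq.~(\ref{classes}). No
interaction with such a gap and $\beta\le0.5$, local or not, has both states as
bound states. For a local potential without bare states the conclusion can be
stated directly in terms of $V$ and $W$, since
\begin{equation}
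\Delta_t\ge\frac{\pi^2}{mR^2}+\inf_{r<R}(V+tW),
\end{equation}
and $\pi^2/(mR^2)=409$~MeV at $R=1$~fm. For this radius and $\beta\le0.4$, both
pairs are excluded for every potential with $V\ge-380$~MeV, whatever the
annihilation. They are also excluded for potentials of any depth with
$V+W\ge-220$~MeV.

\section{Discussions and conclusions}
\label{concl}

We have bounded the branching ratios of a baryonium by those of annihilation at
rest, and the lowest interior level by the positions of two poles.

If the X(1835) is the only isoscalar pseudoscalar pole near threshold, its
$\eta'\pi^+\pi^-$ rate does not exclude a baryonium, contrary to the conclusion of
Ref.~\cite{Ma}. The hypothesis can then be tested with Eq.~(\ref{ratios}), in which
the unknown $\BR(J/\psi\to\gamma X)$ cancels. For a total width of $70-80$~MeV, the
same pole must appear more strongly in $\omega\omega$ than in $\eta'\pi^+\pi^-$.

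If the X(1870) or the X(1880) is a second pole in this channel, the two states
cannot both be pure baryonia. An interior level must then lie near or below
threshold. It may be a compact state, as in Ref.~\cite{KR}, or a level of a deep
and weakly absorbing $N\bar N$ core. Our bound does not distinguish these.

The inequalities are exact within the stated assumptions, but their application is
conditional. We have neglected relativistic effects and the change of the mesonic
phase space between the pole and the threshold, and Eq.~(\ref{BR0}) rests on two
approximations. Breit-Wigner parameters need not be pole positions, and the
$\eta'\pi^+\pi^-$ line shape can be described without a narrow second
state~\cite{BES16,Dai}. A mostly isovector second pole, as found in
Ref.~\cite{Niu}, is not constrained. We have therefore not settled the nature of
the X(1835). Since the bounds are in closed form, they can be applied directly to
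the poles of a future coupled-channel analysis.

\appendix

\section{Interior levels of an attractive potential}
\label{levels}

We use the Darboux-Crum transformation~\cite{Crum}, in the way Payne and
Weinberger did for the first gap~\cite{PW}. Let $\chi_n$ be the Dirichlet
eigenfunctions of $h$ on $[0,R]$, and put $L=\chi_1'/\chi_1$. Then
$L'+L^2=m(V-\Delta)$ and $m(h-\Delta)=(-\partial_r-L)(\partial_r-L)$. For $n\ge2$
the functions $g_n=\chi_n'-L\chi_n$ are nonzero, mutually orthogonal, and vanish
quadratically at both ends. They satisfy
\begin{equation}
-g_n''+(L^2-L')g_n=m(\epsilon_n-\Delta)g_n,\qquad
L^2-L'=2L^2+m(\Delta-V)\ge m\Delta ,
\end{equation}
where $V\le0$ was used. Every $g$ in the span of $g_2,\dots,g_{n+1}$ therefore
obeys $\int g'^2\le m(\epsilon_{n+1}-2\Delta)\int g^2$. By the min-max principle,
an $n$-dimensional space of functions vanishing at both ends contains one with
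$\int g'^2\ge(n\pi/R)^2\int g^2$. Hence
$\epsilon_{n+1}\ge2\Delta+n^2\pi^2/(mR^2)$.

\section{Exterior integrals with a tail}
\label{tail}

Put $x=r-R$ and $U=m|v|$. Let $y(k,x)$ solve $y''=-(k^2+U)y$ with $y(k,0)=0$ and
$y'(k,0)=1$, and let $J(k)$ be the Jost function. For $\beta<1$ the exterior
Dirichlet problem has no bound state, by Bargmann's bound. The functions $y(k,x)$
are then complete with the measure $(2/\pi)k^2dk/|J|^2$~\cite{Newton}.

We first show that
\begin{equation}
1\le|J(k)|^{-2}\le Q .
\label{jost}
\end{equation}
The quantity $y'^2+(k^2+U)y^2$ starts at 1, tends to $|J|^2$, and has derivative
$U'y^2\le0$. This gives the first inequality. The scattering solution $\psi=y/J$
obeys
\begin{equation}
\psi(x)=\frac{\sin kx}k+\int_0^\infty
\frac{\sin(kx_<)\,e^{ikx_>}}k\,U(x')\psi(x')\,dx' .
\end{equation}
The kernel is at most $x$ in modulus, so
$\sup|\psi|/x\le1+\beta\sup|\psi|/x$. The limit $x\to0$ then gives
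$1/|J|\le1/(1-\beta)$.

Green's identity gives $\int_0^\infty y\,u_j\,dx=1/[m(\lambda-E_j)]$, where
$\lambda=k^2/m$. In terms of the positive moments
\begin{equation}
\mu_n=\frac2{\pi m^2}\int_0^\infty\frac{k^2dk}{|J(k)|^2}\,
\frac{\lambda^n}{|\lambda-E_1|^2|\lambda-E_2|^2},\qquad n=0,1,2,
\end{equation}
completeness yields
\begin{gather}
\lan\delta|\lambda_t-h|\delta\ran_{\rm ext}=d^2(\lambda_t\mu_0-\mu_1),\\
{\rm Re}\,I=\mu_2+(B_1+B_2)\mu_1+\Big(B_1B_2-\frac{\Gamma_1\Gamma_2}4\Big)\mu_0 .
\end{gather}
By Eq.~(\ref{jost}), each moment lies between its value for $v=0$ and $Q$ times
that value. For $v=0$, Eq.~(\ref{free}) gives $d^2\mu_0=D$ and
$d^2\mu_1=\bar\lambda D$. The first inequality of Eq.~(\ref{ext}) follows at once.
In ${\rm Re}\,I$ only the coefficient of $\mu_0$ can be negative, so
${\rm Re}\,I\ge{\rm Re}\,I_0-(Q-1)cD/d^2=DN/(4\zeta)$. This is the second
inequality.

\end{document}
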